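\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Unbreakable Tree Decompositions are Computable\\ in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unbreakable decomposition problem takes an $n$-vertex graph $G$ and an integer $k$. It asks for a tree decomposition of $G$ with adhesion at most $k$ such that, for every $i\le k$, no vertex separation of order at most $i$ has more than $i$ vertices of one bag on each side. These decompositions are a basic tool for parameterized cut problems, and the best known dependence on $k$ for computing them was $2^{O(k\log k)}$. Single-exponential constructions were found recently, but only for edge cuts and with weaker bounds. We give a deterministic $2^{O(k)}n^{O(1)}$-time algorithm for the original problem, which answers a question of Kumabe. The algorithm does not always look for a small separation that breaks a bag. It may find instead an arbitrarily large set whose components have small neighborhoods, and this suffices for progress. As a consequence, every graph has a tree decomposition of adhesion $2k$ on each bag of which the minimal $(a,b)$-separators of size at most $k$ behave in only $2^{O(k)}$ ways.

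\medskip
\noindent\textbf{Keywords:} FPT; Unbreakable Decompositions; Important Cuts; Vertex Separators
\end{abstract}

\section{Introduction}\label{sec:intro}

Many graph problems ask for at most $k$ vertices or edges whose removal splits the graph in a prescribed way. Xiao and Nagamochi~\cite{XN} solved one of them, \textsc{bounded-degree cut}, in $2^{O(k)}n^{O(1)}$ time. Their main lemma lists a few candidates for the intersection of one side of a minimal cut with a given vertex set, and they expected it to be useful for other problems. The lemma requires that this intersection be small. For general problems, the vertex sets that meet this requirement come from unbreakable decompositions.

A \emph{separation} of a graph $G=(V,E)$ is a pair $(V_1,V_2)$ with $V_1\cup V_2=V$ and no edge between $V_1\setminus V_2$ and $V_2\setminus V_1$. Its \emph{order} is $|V_1\cap V_2|$. A set $B\subseteq V$ is \emph{$(q,k)$-unbreakable} if every separation of order at most $k$ has $|V_1\cap B|\le q$ or $|V_2\cap B|\le q$. The weaker notion of a \emph{$(q,k)$-edge-unbreakable} set requires this only of partitions $(V_1,V_2)$ with at most $k$ crossing edges. We study the following problem.

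\noindent\rule{\linewidth}{0.2mm}
\textsc{unbreakable decomposition} (with parameter: $k$)\\
\textbf{Instance:} A graph $G$ with $n$ vertices and an integer $k\ge 1$.\\
\textbf{Task:} Find a tree decomposition of $G$ such that\\
any two adjacent bags share at most $k$ vertices, and\\
every bag is $(i,i)$-unbreakable in $G$ for every $1\le i\le k$.\\
\rule{\linewidth}{0.2mm}

Cygan, Komosa, Lokshtanov, Pilipczuk, Pilipczuk, Saurabh and Wahlstr\"om~\cite{lean} proved that such a decomposition always exists, and computed one in $2^{O(k\log k)}n^{O(1)}$ time. Every algorithm that starts by calling their construction inherits this running time. Kumabe~\cite{Kumabe} recently obtained a single-exponential construction for a relaxed version with edge cuts, and left open whether the original problem admits one. We show that it does.

\begin{theorem}\label{th:main}
\textsc{unbreakable decomposition} can be solved by a deterministic algorithm in $2^{O(k)}n^{O(1)}$ time.
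\end{theorem}

Together with a candidate lemma in the style of~\cite{XN}, this gives a general method for constrained vertex cuts. For a set $T$ of terminals, call $S\subseteq V\setminus T$ \emph{$T$-minimal} if every vertex of $S$ has neighbors in at least two components of $G-S$ that meet $T$. Examples are the minimal $(a,b)$-separators for $T=\{a,b\}$, and the minimal vertex multicuts for any set of pairs from $T$.

\begin{theorem}\label{th:traces}
Given $G$, $T$ and $k$, one can compute in $2^{O(k+|T|)}n^{O(1)}$ time a tree decomposition of $G$ with adhesion at most $2k$ and, for each bag $B$, a list of $2^{O(k+|T|)}$ subsets of $B$ of size at most $6k$ with the following property. For every $T$-minimal set $S$ with $|S|\le k$, the list has a set $W$ such that $B\setminus W$ is contained in one component of $G-S$.
\end{theorem}

A dynamic program can therefore treat every bag as if it had $O(k)$ vertices. We illustrate this with a vertex counterpart of \textsc{bounded-degree cut} (Corollary~\ref{cor:degree}).

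\subsection{Related work}

Unbreakability grew out of the algorithm of Kawarabayashi and Thorup for the $k$-way cut problem~\cite{KT} and the randomized contractions of Chitnis et al.~\cite{rc}. Cygan et al.~\cite{bisection} introduced unbreakable decompositions to prove that the minimum bisection problem is FPT. Their construction takes $2^{O(k^2)}n^{O(1)}$ time, and its adhesion and unbreakability bounds are exponential in $k$. The bounds in our problem statement were reached in~\cite{lean}, by adapting the lean decompositions of Thomas~\cite{Thomas} and the refinement step of Bellenbaum and Diestel~\cite{BD}. Vertex unbreakability is also used for connectivity queries under vertex failures and for model checking~\cite{PSSTV}.

Later constructions improved the dependence on the size of the graph. Anand et al.~\cite{ALLLS} gave a randomized algorithm with relaxed bounds that runs in $2^{O((k/\varepsilon)\log (k/\varepsilon))}m^{1+\varepsilon}$ time on graphs with $m$ edges. Korhonen~\cite{Korhonen} gave a $k^{O(k^2)}(n+m)$-time algorithm.

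A better dependence on $k$ was known only for edge-unbreakable bags. Lokshtanov, Saurabh and Surianarayanan~\cite{LSS} obtain $((k+1)^5,k)$-edge-unbreakable bags in polynomial time. In $2^{O(k)}n^{O(1)}$ time and with adhesion $2k$, Kumabe~\cite{Kumabe} obtains $(2k,k)$-edge-unbreakable bags, and Anand, Kipouridis and W\k{e}grzycki~\cite{AKW} obtain bags that are $(3k,k)$-edge-unbreakable inside their own subtrees. Both papers deduce a single-exponential algorithm for minimum bisection. The bags of Theorem~\ref{th:main} are in particular $(k,k)$-edge-unbreakable, with adhesion $k$.

Theorem~\ref{th:traces} plays the role of the treewidth reduction theorem of Marx, O'Sullivan and Razgon~\cite{MOR}. That theorem places all small minimal separators in a graph whose treewidth is exponential in $k$, so the standard dynamic programs on that graph take doubly exponential time.

\subsection{Our methods}

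As in~\cite{lean}, we start with a single bag and improve the decomposition as long as some bag $B$ can be broken. The difficult case is a set $I$ with at most $k$ neighbors and at most $2k$ vertices of $B$ such that
\[
|I\cap B|>|N(I)\setminus B|. \tag{$*$}
\]
If $G[I]$ were connected, important cuts~\cite{Marx,CLL} would give $2^{O(k)}n$ candidates for $I\cap B$, as in~\cite{XN,Kumabe}. For edge cuts the boundaries of different components of $G[I]$ are disjoint, so the components can be treated separately. For vertex cuts, $(*)$ may hold only because many components share their neighbors. Finding $I$ then resembles the search for a small Hall violator in a bipartite graph, which is W[1]-hard in general~\cite{Hall}. Our algorithm rests on two ideas.

The first is to drop the bound on the total size. We show that the decomposition can be improved from a suitable set satisfying $(*)$ in which each \emph{component} has at most $k$ neighbors, however many components there are. Without the size bound, Hall violators can be found by bipartite matching. So it is enough to construct an \emph{easy} set, one that has the components of $G[I]$ among its components.

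The second idea produces easy sets. We mark a small constant fraction of the vertices at random. We then compute the largest set $U$ whose neighbors and bag vertices are all marked, and whose neighbors outside $B$ can be joined to $B$ by disjoint paths through $U$. With probability $2^{-O(k)}$ it contains $I$. The main lemma shows that the components of $G[U]$ around $I$ then have few neighbors in total. The reason is that a typical neighbor touches three different regions, so two successive important cut searches can locate it with $O(1)$ bits on average. It is unlikely that many vertices with such short descriptions are all marked. Once these neighbors are few, we guess their roles and finish with minimum cuts.

Section~\ref{sec:prelim} gives notation and the two results that we quote. Section~\ref{sec:candidate} proves the candidate lemmas. Section~\ref{sec:easy} shows how an easy set improves the decomposition, and Section~\ref{sec:construct} constructs easy sets and proves Theorem~\ref{th:main}. Section~\ref{sec:separators} proves Theorem~\ref{th:traces}, and Section~\ref{sec:conclusion} concludes.

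\section{Preliminaries}\label{sec:prelim}

Graphs are undirected and simple. For $J\subseteq V$, let $N(J)$ be the set of vertices outside $J$ with a neighbor in $J$, and let $N[J]=J\cup N(J)$. A \emph{component of $J$} is the vertex set of a component of $G[J]$. Disjoint paths are vertex-disjoint, and a path may consist of one vertex.

A \emph{tree decomposition} $(\mathcal T,\beta)$ of $G$ is a tree $\mathcal T$ with a \emph{bag} $\beta(t)\subseteq V$ at each node $t$. The two ends of each edge must lie in a common bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The intersections of adjacent bags are the \emph{adhesion sets}, and their largest size is the \emph{adhesion}. A \emph{$k$-decomposition} is a tree decomposition with adhesion at most $k$ and at most $n+1$ nodes.

Contracting an edge of $\mathcal T$ at which one bag contains the other creates no new bag and no new adhesion set. When no such edge remains, there are at most $n+1$ nodes.

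\begin{definition}[witnesses]
A \emph{witness} for a bag $B$ is a pair $Z_1,Z_2\subseteq B$ with $|Z_1|=|Z_2|\le k+1$ such that $G$ does not have $|Z_1|$ disjoint paths from $Z_1$ to $Z_2$.
\end{definition}

A given pair can be tested by a flow computation. A bag that is not $(i,i)$-unbreakable for some $i\le k$ has a witness: take $i+1$ of its vertices from each side of a separation that breaks it. We measure progress by the potential of~\cite{lean}, which is $\Phi=2^{2k+1}(n+1)\Phi_1+\Phi_2$ with
\[
\Phi_1=\sum_{t}\max\{0,|\beta(t)|-2k-1\},\qquad
\Phi_2=\sum_{t}\bigl(2^{\min\{|\beta(t)|,2k+1\}}-1\bigr).
\]
A $k$-decomposition has $0\le\Phi_2<2^{2k+1}(n+1)$. Hence, among $k$-decompositions, a decrease of $\Phi_1$ implies a decrease of $\Phi$.

\begin{lemma}[{\cite[Section 3]{lean}}]\label{lem:refine}
Given a $k$-decomposition and a witness for one of its bags, one can compute in polynomial time a $k$-decomposition with smaller $\Phi$.
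\end{lemma}

The next lemma follows from the $\varepsilon$-biased sample spaces of Naor and Naor with $\varepsilon=2^{-t-1}$.

\begin{lemma}[\cite{NN}]\label{lem:bias}
Given integers $L$ and $t$, one can construct in $2^{O(t)}L^{O(1)}$ time a nonempty multiset $\Omega$ of strings in $\{0,1\}^L$ with the following property. For any $j\le t$ coordinates and any values for them, the fraction of strings in $\Omega$ with these values lies between $2^{-j-1}$ and $2^{-j+1}$.
\end{lemma}

\section{Candidate Sets}\label{sec:candidate}

Given a set $B\subseteq V$, define the \emph{frame} of $J\subseteq V$ as
\[
\partial J= N(J)\cup(J\cap B).
\]
The function $|\partial J|=|N[J]|-|J\setminus B|$ is submodular. The next lemma is a vertex form of the candidate lemma of~\cite{XN}, proved by the usual branching for important separators~\cite{CLL}. We include the proof because we also need the inner set $A$ and property (ii).

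\begin{lemma}\label{lem:search}
Given a graph $G$, sets $B,A_0,F_0\subseteq V$ and an integer $s\ge0$, one can list in $4^sn^{O(1)}$ time at most $4^s$ pairs $(A,\widehat J)$ with $|\partial\widehat J|\le s$ such that the following holds. Let $A_0\subseteq J\subseteq V\setminus F_0$, let $|\partial J|\le s$, and let every component of $J$ meet $A_0$. Then some listed pair satisfies
\begin{itemize}
\item[\rm (i)] $A\subseteq J\subseteq\widehat J\subseteq V\setminus F_0$, and
\item[\rm (ii)] $|\partial\widehat J|\le|\partial J'|$ for every $J'$ with $A\subseteq J'\subseteq\widehat J$.
\end{itemize}
\end{lemma}

\begin{proof}
If $A_0$ meets $F_0$, we list nothing. Otherwise we branch on pairs $(A,F)$ of disjoint sets, starting from $(A_0,F_0)$. By submodularity, among the sets $J'$ with $A\subseteq J'\subseteq V\setminus F$ that minimize $|\partial J'|$, there is one that contains all the others. Call it $\widehat J$. It can be found in polynomial time.

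If $|\partial\widehat J|>s$, we abandon the branch. Otherwise, if $N(\widehat J)\subseteq F$, we list $(A,\widehat J)$ and stop. In the remaining case we choose $v\in N(\widehat J)\setminus F$ and branch into $(A,F\cup\{v\})$ and $(A\cup\{v\},F)$.

Both branches increase $\mu=|\partial\widehat J|+|N(\widehat J)\cap F|$. In the first, $\widehat J$ is unchanged and the second term grows. In the second, the new set $\widehat J_1$ contains $v$, so $|\partial \widehat J_1|>|\partial\widehat J|$. Moreover
\[
|\partial(\widehat J\cup\widehat J_1)|\le|\partial\widehat J|+|\partial\widehat J_1|-|\partial(\widehat J\cap\widehat J_1)|\le|\partial\widehat J_1|,
\]
so $\widehat J\subseteq\widehat J_1$ and $N(\widehat J)\cap F\subseteq N(\widehat J_1)$. A branch that is not abandoned has $\mu\le2s$, which gives the bounds on the list and on the time.

Given $J$, follow the branch that maintains $A\subseteq J\subseteq V\setminus F$. It is never abandoned. At its end $A_0\subseteq\widehat J$ and $N(\widehat J)\cap J=\emptyset$, so every component of $J$ lies in $\widehat J$. Property (ii) holds by the choice of $\widehat J$.
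\end{proof}

We call $A_0$ the \emph{source}, $F_0$ the \emph{forbidden set} and $s$ the \emph{bound} of the search.

\begin{lemma}\label{lem:large}
Given $G$, $B$ and $k$, one can compute in $2^{O(k)}n^{O(1)}$ time a family $\mathcal Z$ of $(k+1)$-subsets of $B$ such that every connected set $C$ with $|N(C)|\le k$ and $|C\cap B|>k$ contains a member of $\mathcal Z$.
\end{lemma}

\begin{proof}
Order $B$ arbitrarily. For each vertex $v$ and each prefix $B'$ of $B$, apply Lemma~\ref{lem:search} with $B'$ in place of $B$, source $\{v\}$, empty forbidden set and bound $2k+1$. For each listed pair, put all $(k+1)$-subsets of $\widehat J\cap B'$ into $\mathcal Z$. Given $C$, take $v\in C$ and a prefix with $|C\cap B'|=k+1$. Then some listed $\widehat J$ contains $C$, and so $C\cap B'\in\mathcal Z$.
\end{proof}

\section{Reduction to Easy Sets}\label{sec:easy}

In this section and the next, we fix a $k$-decomposition $(\mathcal T,\beta)$ and a node $t_0$ whose bag $B=\beta(t_0)$ has more than $3k$ vertices. The neighbors of a component $D$ of $G-B$ lie in one adhesion set at $t_0$, so
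\begin{equation}\label{eq:adh}
|N(D)|\le k\quad\text{for every component $D$ of $G-B$.}
\end{equation}
The \emph{surplus} of a set $J\subseteq V$ is
\[
\sigma(J)=|J\cap B|-|N(J)\setminus B|=|J|-|N[J]\setminus B|.
\]

\begin{definition}[violators and easy sets]
A set $I$ is a \emph{violator} if $\sigma(I)\ge1$, $|N(I)|\le k$ and $|I\cap B|\le2k$. It is \emph{tight} if $|N(I)|$ is minimum among all violators. A set $U$ is \emph{easy} if some tight violator is a union of components of $U$.
\end{definition}

\begin{lemma}\label{lem:cases}
Suppose that $B$ is not $(i,i)$-unbreakable for some $i\le k$. Then two members of the family $\mathcal Z$ of Lemma~\ref{lem:large} form a witness, or there is a violator.
\end{lemma}

\begin{proof}
Let $(V_1,V_2)$ be a separation of order at most $i$ with more than $i$ vertices of $B$ on each side, and let $X=V_1\cap V_2$. If both $V_1\setminus X$ and $V_2\setminus X$ have a component with more than $k$ vertices of $B$, then each contains a member of $\mathcal Z$, and these two members form a witness.

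So assume that every component of $I=V_1\setminus X$ has at most $k$ vertices of $B$. We have $N(I)\subseteq X$ and $\sigma(I)\ge|V_1\cap B|-|X|\ge1$. If $|I\cap B|\le2k$, then $I$ is a violator. Otherwise some union of components of $I$ has between $k+1$ and $2k$ vertices of $B$, and this union is a violator.
\end{proof}

Call a set $U$ \emph{saturated} if there is an injection $\varphi\colon N[U]\setminus B\to U$ with $\varphi(y)\in N[y]$ for all $y$. The vertices of $N(U)\setminus B$ are the \emph{hubs} of $U$.

\begin{lemma}\label{lem:saturated}
Saturated sets have the following properties.
\begin{itemize}
\item[\rm (i)] If $U$ is saturated, there are disjoint paths $P_h$, one for each hub $h$, such that $P_h$ starts at $h$, its other vertices lie in $U$, and its last vertex is its only vertex in $B$.
\item[\rm (ii)] If $U$ is saturated and $J\subseteq U$, then $\sigma(J)\le\sigma(U)$.
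\item[\rm (iii)] Let $U_0,M\subseteq V$. Among the saturated sets $U\subseteq U_0$ with $\partial U\subseteq M$, one contains all the others, and it can be computed in polynomial time.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Follow $h,\varphi(h),\varphi(\varphi(h)),\dots$ until a vertex of $B$ is reached. The map $\varphi$ is injective and has no hub in its image, so no vertex occurs twice in these sequences.

(ii) The map $\varphi$ sends $N[U]\setminus(B\cup N[J])$ into $U\setminus J$.

(iii) Let $U_1$ and $U_2$ be saturated by $\varphi_1$ and $\varphi_2$. Use $\varphi_1$ on $N[U_1]\setminus B$ and $\varphi_2$ on the rest of $N[U_2]\setminus B$. The latter values avoid $U_1$, so $U_1\cup U_2$ is saturated. Also $\partial(U_1\cup U_2)\subseteq\partial U_1\cup\partial U_2$, and the empty set qualifies. So the largest set $U^*$ exists.

To compute it, start with $U=U_0\setminus(B\setminus M)$ and apply two rules, each of which shrinks $U$ and preserves $U^*\subseteq U$.

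First, if some $v\in N(U)$ is not in $M$, delete its neighbors from $U$. This is safe because $v\notin N[U^*]$.

Second, if $U$ is not saturated, use bipartite matching to find an inclusion-minimal $Y\subseteq N[U]\setminus B$ with $|N[Y]\cap U|<|Y|$, and delete $N[Y]$ from $U$. To see that this is safe, suppose that $Y_1=Y\cap N[U^*]$ is nonempty, and let $Y_2=Y\setminus Y_1$. Saturation gives $|N[Y_1]\cap U^*|\ge|Y_1|$. Minimality gives $|N[Y_2]\cap U|\ge|Y_2|$, and $N[Y_2]$ avoids $U^*$. Hence $|N[Y]\cap U|\ge|Y|$, a contradiction.

When neither rule applies, $U=U^*$.
\end{proof}

\begin{lemma}\label{lem:tight}
A tight violator $I$ is saturated, and $G-I$ has $|N(I)|$ disjoint paths from $N(I)$ to $B$.
\end{lemma}

\begin{proof}
If $I$ is not saturated, Hall's theorem gives $Y\subseteq N[I]\setminus B$ with $|N[Y]\cap I|<|Y|$. The set $I'=I\setminus N[Y]$ has $|I'|>|I|-|Y|$ and $N[I']\subseteq N[I]\setminus Y$. So $\sigma(I')>\sigma(I)$ and $|N(I')|<|N(I)|$, contrary to tightness.

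If the paths do not exist, Menger's theorem gives a set $Q\subseteq V\setminus I$ with $|Q|<|N(I)|$ that meets all paths from $N(I)$ to $B$ in $G-I$. In particular $N(I)\cap B\subseteq Q$, so $|Q\setminus B|<|N(I)\setminus B|$. The set $I'$ of vertices reachable from $I$ in $G-Q$ has $I'\cap B=I\cap B$ and $N(I')\subseteq Q$. It is again a violator with fewer neighbors.
\end{proof}

Call a connected set $C$ \emph{detachable} if $|N(C)|\le k$, $|C\cap B|\le2k$, and $G-C$ has $|N(C)|$ disjoint paths from $N(C)$ to $B$. By Lemma~\ref{lem:tight}, all components of a tight violator are detachable. The next lemma extends the refinement step of~\cite{BD,lean} to sets $U$ with no bound on $|N(U)|$.

\begin{lemma}\label{lem:surgery}
Let $U$ be a saturated set with $\sigma(U)\ge1$ whose components are all detachable. Then a $k$-decomposition with smaller $\Phi$ can be computed in polynomial time.
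\end{lemma}

\begin{proof}
Root $\mathcal T$ at $t_0$. Let $\gamma(t)$ be the union of the bags in the subtree of $t$. For $t\ne t_0$, let $\alpha(t)$ be the adhesion set between $t$ and its parent.

\emph{Restricting the decomposition.} Let $Q\subseteq A\subseteq V$. Suppose that there are disjoint paths $P_q$ for $q\in Q\setminus B$, where $P_q$ leads from $q$ to $B$ and meets $A$ only in $q$. The bags
\[
\beta_A(t)=(\beta(t)\cap A)\cup(Q\cap\gamma(t))
\]
form a tree decomposition of $G[A]$ with $Q$ in its root bag. Its adhesion set at $t\neq t_0$ is $(\alpha(t)\cap A)\cup(Q\cap\gamma(t))$. If $q\in (Q\cap\gamma(t))\setminus\alpha(t)$, then $q\notin B$ and $P_q$ meets $\alpha(t)\setminus A$. Since the paths are disjoint, no adhesion set grows in size. Likewise, for every node $t$ and every $q\in\beta_A(t)\setminus\beta(t)$, the path $P_q$ meets $\beta(t)\setminus A$. So no bag grows in size.

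\emph{The new decomposition.} Apply this construction to $A=V\setminus U$ and $Q=N(U)$, with the paths of Lemma~\ref{lem:saturated}(i). Call the result the \emph{outer copy}. For each component $C$ of $U$, apply it to $A=N[C]$ and $Q=N(C)$, with the paths given by detachability. Call the result the \emph{inner copy} for $C$. Join the root of each inner copy to the root of the outer copy. The adhesion set of the joining edge is $N(C)$. We obtain a tree decomposition of $G$ with adhesion at most $k$.

\emph{The potential.} Call $\max\{0,|Z|-2k-1\}$ the \emph{excess} of a bag $Z$. We show that the copies of each node $t$ have total excess at most that of $\beta(t)$, with strict inequality for $t=t_0$.

Let $c_C=|\beta(t)\cap C|$. Let $a_C$ be the number of hubs that are added to $\beta(t)$ in the outer copy and whose paths run in $C$. Then $a_C\le\min\{c_C,k\}$. The outer bag has $|\beta(t)|-\Delta$ vertices, where $\Delta=\sum_C(c_C-a_C)\ge 0$. For $t=t_0$ we have $\Delta=\sigma(U)\ge1$. The inner bag for $C$ has at most $c_C+k$ vertices. Call $C$ \emph{heavy} if this bag has positive excess. That excess is at most $c_C-k-1$, which is less than $c_C-a_C$.

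If the outer bag has at least $2k+1$ vertices, its excess is that of $\beta(t)$ minus $\Delta$. The heavy components contribute at most $\Delta$, and less than $\Delta$ when $\Delta\geq1$. So the claim holds.

Otherwise only heavy components contribute. Recall that $B$ has excess at least $k$. If there is no heavy component, the claim is clear. If there are two or more, they contribute at most $|\beta(t)|-2k-2$. If there is exactly one, its bag is no larger than $\beta(t)$, and for $t=t_0$ it contributes at most $k-1$, because $c_C\le2k$. This proves the claim.

Thus $\Phi_1$ decreases. Contracting edges at which one bag contains the other does not increase $\Phi_1$, and it yields a $k$-decomposition.
\end{proof}

\begin{lemma}\label{lem:easy}
There is a polynomial-time procedure that, given a set $U$, either fails or returns a $k$-decomposition with smaller $\Phi$. It does not fail when $U$ is easy.
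\end{lemma}

\begin{proof}
Repeat two operations until neither changes $U$: delete a component that is not detachable, and replace $U$ by its largest saturated subset, using Lemma~\ref{lem:saturated}(iii) with $M=V$. If the final set has positive surplus, apply Lemma~\ref{lem:surgery}. Otherwise fail.

Suppose that a tight violator $I$ is a union of components of the initial set. By Lemma~\ref{lem:tight}, this remains true after each operation. The final set is saturated, so it has $\sigma(U)\ge\sigma(I)\ge1$ by Lemma~\ref{lem:saturated}(ii).
\end{proof}

\section{Constructing Easy Sets}\label{sec:construct}

We now construct $2^{O(k)}n^{O(1)}$ sets, one of which is easy whenever a violator exists. For the analysis, fix a tight violator $I$ and let $R=I\cap B$. Note that $R\ne\emptyset$ and $|\partial I|\le3k$. Let $\ell$ be the least multiple of $8$ with $\ell\ge24k+\log_2n$.

\subsection{Enclosing the Violator}

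For a set $M\subseteq V$ of \emph{marked} vertices, let $U_M$ be the largest saturated set with $\partial U_M\subseteq M$. It can be computed by Lemma~\ref{lem:saturated}(iii). If $\partial I\subseteq M$, then $I\subseteq U_M$ by Lemma~\ref{lem:tight}. In that case let $K_M$ be the union of the components of $U_M$ that meet $R$. The following is our main lemma.

\begin{lemma}\label{lem:main}
There is a family $\mathcal F$ of at most $2^{16\ell}$ subsets of $V\setminus\partial I$, each of size $\ell/8$, such that every set $M\supseteq\partial I$ with $|\partial K_M|\ge\ell$ contains a member of $\mathcal F$.
\end{lemma}

\begin{proof}
Fix an order of $R$ and an order of the neighbors of each vertex. For $r\in B$ and $0\le j\le\deg(r)$, let $G_{r,j}$ be obtained from $G$ by keeping only the edges to the first $j$ neighbors of $r$ among the edges at $r$. Let $A_r$ be the prefix of $R$ that ends with $r$ if $r\in R$, and let $A_r=R\cup\{r\}$ otherwise. The members of $\mathcal F$ are the outcomes of the following choices, which do not depend on $M$.
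\begin{enumerate}
\item Choose $r$ and $j$. Write $N'$ and $\partial'$ for neighborhoods and frames in $G'=G_{r,j}$.
\item Choose a pair $(A,\widehat K)$ listed by Lemma~\ref{lem:search} for $G'$ and $B$, with source $A_r$, empty forbidden set and bound $2\ell$. Let $W=\partial'\widehat K$. Write $N''$ for neighborhoods in $G''=G'[N'[\widehat K]]$.
\item Choose $W_0\subseteq W$.
\item Choose a set $\widehat J$ listed by Lemma~\ref{lem:search} for $G''$ with $\emptyset$ in place of $B$, source $W_0$, forbidden set $N'[A]\cup(W\setminus W_0)$ and bound $2\ell$.
\item Choose a subset of $(W\cup N''(\widehat J))\setminus\partial I$ of size $\ell/8$.
\end{enumerate}
There are at most $n^2\cdot4^{2\ell}\cdot2^{2\ell}\cdot4^{2\ell}\cdot2^{4\ell}\le2^{16\ell}$ outcomes.

Now fix $M$ as in the statement, and write $U=U_M$, $K=K_M$ and $O=V\setminus N[U]$. Fix the paths $P_h$ of Lemma~\ref{lem:saturated}(i) for the hubs of $U$. Since $|\partial I|\le\ell/8$, it suffices to make choices 1--4 so that $W\cup N''(\widehat J)$ has at least $\ell/4$ marked vertices.

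\medskip\noindent\emph{Step 1: every hub $h$ has a path $P^O_h$ to $B$ whose vertices after $h$ lie in $O$.}
Let $Y$ be the set of vertices reachable from $h$ in $G[\{h\}\cup(O\setminus B)]$. If the path does not exist, then $N(Y)\subseteq N[U]$, and so $\partial(U\cup Y)\subseteq\partial U$. Extending $\varphi$ by the identity on $Y\setminus\{h\}$ shows that $U\cup Y$ is saturated. This contradicts the maximality of $U$.

\medskip\noindent\emph{Step 2: a part of $K$ with a frame of size about $\ell$.}
Call the components of $U\setminus B$ \emph{pockets}. Let $P$ be a pocket, and let $D$ be the component of $G-B$ that contains it. Each neighbor of $P$ is a vertex of $N(D)$ or a hub in $D$. The paths of the hubs in $D$ end at distinct vertices of $N(D)$. So $|N(P)|\le2k$ by \eqref{eq:adh}.

Order $K\cap B$ as $r_1,r_2,\dots$, starting with $R$ in its fixed order, so that each vertex outside $R$ is adjacent to an earlier vertex or to a pocket adjacent to an earlier vertex. For $0\le j\le\deg(r_i)$, let $K_{i,j}$ consist of
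\begin{itemize}
\item the vertices $r_1,\dots,r_i$,
\item the pockets adjacent to one of $r_1,\dots,r_{i-1}$, and
\item the pockets that contain one of the first $j$ neighbors of $r_i$.
\end{itemize}
Run through the pairs $(i,j)$ in lexicographic order, and consider the frame of $K_{i,j}$ in $G_{r_i,j}$. It starts as $\{r_1\}$ and ends as $\partial K$. Each step adds at most one vertex or the neighborhood of one pocket. So for some pair the frame has size $m$ with $\ell\le m\le\ell+2k\le2\ell$.

Make choice 1 as $r=r_i$ and this $j$, and let $K'=K_{i,j}$. Then $A_r\subseteq K'$, every component of $G'[K']$ meets $A_r$, and $\partial'K'\subseteq\partial U\subseteq M$.

Let $b$ be the number of vertices of $B$ in $\partial'K'$. The other $m-b$ vertices of $\partial'K'$ are hubs of $U$. Let $S$ be the set of those hubs $h\in\partial'K'$ for which $P_h$ ends outside $\partial'K'$. The paths are disjoint, so
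\begin{equation}\label{eq:S}
|S|\ge m-2b.
\end{equation}
For $h\in S$, the path $P_h$ avoids $K'$. Indeed, its last vertex is not in $K'$. Its inner vertices lie in one pocket, and if that pocket were in $K'$, the last vertex would be in $\partial'K'$.

\medskip\noindent\emph{Step 3: the two searches.}
Make choice 2 so that properties (i) and (ii) of Lemma~\ref{lem:search} hold for the set $K'$. Then $A\subseteq K'\subseteq\widehat K$ and $|W|\le m$.

We have $r\in W$ and $N'[\widehat K]\cap B\subseteq W$. A vertex of $N'[\widehat K]\setminus W$ lies in $\widehat K$, so all its neighbors in $G$ lie in $N'[\widehat K]$. Hence every path of $G$ from $N'[\widehat K]$ to $B$ meets $W$. If the path avoids $r$, its part up to its first vertex in $W$ is a path of $G''$.

Make choice 3 as $W_0=W\cap O$. Let $J$ be the union of the components of $G''[O\cap N'[\widehat K]]$ that meet $W_0$. Then $N''(J)\subseteq N(U)$. Map each vertex of $N''(J)\cap B$ to itself, and each hub $h\in N''(J)$ to a vertex of $P_h$ in $W$. This is an injection into $W$, since the paths $P_h$ are disjoint and avoid $N(U)\cap B$. So $|N''(J)|\le|W|\le 2\ell$. Also $J\subseteq O$ avoids $N'[A]\cup(W\setminus W_0)$. We can therefore make choice 4 so that
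\begin{equation}\label{eq:J}
J\subseteq\widehat J\qquad\text{and}\qquad|N''(\widehat J)|\le|W|.
\end{equation}

\medskip\noindent\emph{Step 4: few hubs are missed by both searches.}
Let $S_1=S\cap\widehat K$ and $S_2=S_1\cap\widehat J$. We show that $|S_2|\le m/2$ by counting the vertices of $N''(\widehat J)$ outside and inside $K'$.

Let $h\in S_1$, so $h\notin W$. The part of $P_h^O$ up to its first vertex in $W$ shows that $h\in N''(J)\subseteq N''[\widehat J]$. The first vertex of $P_h$ in $W$ lies in $U$, so it is forbidden in the second search and is not in $\widehat J$. Therefore $P_h$ contains a vertex of $N''(\widehat J)$. These paths are disjoint and avoid $K'$, so
\begin{equation}\label{eq:out}
|N''(\widehat J)\setminus K'|\ge|S_1|.
\end{equation}

Next let $K''=K'\setminus N''[\widehat J]$. Since $\widehat J$ avoids $N'[A]$, we have $A\subseteq K''\subseteq\widehat K$. No vertex of $\widehat J$ has a neighbor in $K''$ in $G'$. Hence
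\[
\partial'K''\subseteq(\partial'K'\setminus S_2)\cup(N''(\widehat J)\cap K').
\]
Using property (ii) of the first search, and then \eqref{eq:J} and \eqref{eq:out}, we get
\[
|W|\le|\partial'K''|\le m-|S_2|+|N''(\widehat J)\cap K'|\le m-|S_2|+|W|-|S_1|.
\]
Thus $2|S_2|\le|S_1|+|S_2|\le m$.

\medskip\noindent\emph{Step 5: conclusion.}
The set $W$ contains $S\setminus S_1$ and the $b$ vertices of $B\cap\partial'K'$. The set $N''(\widehat J)$ contains $S_1\setminus S_2$. All these vertices are marked. By \eqref{eq:S} and Step 4, their number is
\[
b+|S\setminus S_2|\ge\max\{b,\;m/2-b\}\ge m/4\ge\ell/4.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:marks}
One can construct in $2^{O(k)}n^{O(1)}$ time a family $\mathcal M$ of subsets of $V$ such that, for every tight violator $I$, some $M\in\mathcal M$ has $\partial I\subseteq M$ and $|\partial K_M|<\ell$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:bias} with $L=160n$ and $t=40\ell$, and give each vertex $160$ coordinates. Each string of $\Omega$ defines the set $M$ of vertices whose coordinates are all zero. Let $\mathcal M$ consist of these sets. The time is $2^{O(\ell)}n^{O(1)}=2^{O(k)}n^{O(1)}$.

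Take a string uniformly at random, and let $p=2^{-160|\partial I|}$. Then $\partial I\subseteq M$ has probability at least $p/2$. For $F\in\mathcal F$ we have $|\partial I\cup F|\le\ell/4$, so $\partial I\cup F\subseteq M$ has probability at most $2p\cdot2^{-20\ell}$. Since $2^{16\ell}\cdot2p\cdot2^{-20\ell}<p/2$, some $M$ contains $\partial I$ and no member of $\mathcal F$. Lemma~\ref{lem:main} applies to it.
\end{proof}

\subsection{Cutting Inside the Enclosure}

Once $\partial K_M$ is small, we can guess which of its vertices lie in $I$ and which lie in $N(I)$. After that, the components of $U_M$ can be handled independently.

\begin{lemma}\label{lem:construct}
One can construct in $2^{O(k)}n^{O(1)}$ time a family of subsets of $V$ that contains an easy set whenever a violator exists.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bias} with two coordinates per vertex and $t=2\ell$, we can construct $2^{O(k)}n^{O(1)}$ pairs $(R',X')$ of disjoint vertex sets that realize every assignment of at most $\ell$ vertices to $R'$, to $X'$ or to neither. For each $M\in\mathcal M$ and each such pair, we build one set as follows.

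For each component $C$ of $U_M$, let
\[
R_C=R'\cap C\cap B,\qquad X_C=X'\cap\partial C,\qquad T_C=\partial C\setminus(R_C\cup X_C).
\]
Find a smallest set $Q_C\subseteq C\setminus B$ that meets all paths from $R_C$ to $T_C$ in $G-X_C$. If there is none, let $I_C=\emptyset$. Otherwise let $I_C$ be the set of vertices reachable from $R_C$ in $G-X_C-Q_C$. In the latter case, since $N(C)\subseteq X_C\cup T_C$, we have
\[
I_C\subseteq C,\qquad I_C\cap B=R_C,\qquad N(I_C)\subseteq X_C\cup Q_C.
\]
Output the union of all the sets $I_C$.

Let $I$ be a tight violator and let $X=N(I)$. Take $M$ from Lemma~\ref{lem:marks}, and write $K=K_M$. Take a pair $(R',X')$ with $R'\cap\partial K=R$ and $X'\cap\partial K=X\cap\partial K$.

Let $C$ be a component of $K$. Since $I\subseteq U_M$, the set $N(C)$ avoids $I$, and therefore $T_C$ avoids $N[I]$. A path from $R_C$ to $T_C$ in $G-X_C$ stays in $C$ until it first reaches $T_C$, and it must leave $I$ before then. So it meets $(X\cap C)\setminus B$. Hence $Q_C$ exists and $|Q_C|\le|(X\cap C)\setminus B|$.

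Let $I^*$ be the union of the sets $I_C$ over the components $C$ of $K$. It is a union of components of the output, and $I^*\cap B=R$. Its neighbors lie in $X\cap\partial K$ or in the sets $Q_C$. The sets $Q_C$ have at most $|(X\cap K)\setminus B|$ vertices in total, and $(X\cap K)\setminus B$ is disjoint from $\partial K$. It follows that $|N(I^*)|\le|X|$ and $|N(I^*)\setminus B|\le|X\setminus B|$. So $I^*$ is a tight violator, and the output is easy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Start with the single bag $V$. In each round, examine every bag $B$ of the current $k$-decomposition.
\begin{itemize}
\item If $|B|\le3k$, test all pairs of subsets of $B$ for being a witness.
\item If $|B|>3k$, test all pairs from the family $\mathcal Z$ of Lemma~\ref{lem:large}, and run the procedure of Lemma~\ref{lem:easy} on every set from Lemma~\ref{lem:construct}.
\end{itemize}
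If a witness is found or the procedure succeeds, we obtain a $k$-decomposition with smaller $\Phi$ by Lemma~\ref{lem:refine} or Lemma~\ref{lem:easy}, and we start the next round. Otherwise we stop.

When we stop, every bag is $(i,i)$-unbreakable for every $i\le k$. For bags of size at most $3k$, this holds because they have no witness. For larger bags, it follows from Lemmas~\ref{lem:cases}, \ref{lem:easy} and~\ref{lem:construct}. A round takes $2^{O(k)}n^{O(1)}$ time. The potential is a nonnegative integer with initial value $2^{O(k)}n^2$, which bounds the number of rounds.
\end{proof}

\section{Minimal Separators with Degree Constraints}\label{sec:separators}

The following consequence of unbreakability is standard.

\begin{lemma}\label{lem:giant}
If $B$ is $(q,q)$-unbreakable, $|B|>3q$ and $|Q|\le q$, then $G-Q$ has a component $D$ with $|B\setminus D|\le q$.
\end{lemma}

\begin{proof}
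List the components of $G-Q$ as $D_1,D_2,\dots$. Take the least $i$ such that $Q\cup D_1\cup\dots\cup D_i$ has more than $q$ vertices of $B$. By unbreakability, the later components have at most $q$ vertices of $B$ in total. Hence $|D_i\cap B|>q$. Now apply unbreakability to the separation $(D_i\cup Q,V\setminus D_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:traces}]
Apply Theorem~\ref{th:main} with parameter $2k$. For a bag $B$ with $|B|\le6k$, the list is $\{B\}$. For a larger bag, apply Lemma~\ref{lem:search} with each subset of $T$ as the source, with empty forbidden set and bound $2k$. For each listed $\widehat J$, Lemma~\ref{lem:giant} gives a component $D$ of $G-N(\widehat J)$ with $|B\setminus D|\le2k$. Put $B\setminus D$ on the list.

Let $S$ be $T$-minimal with $|S|\le k$. By Lemma~\ref{lem:giant}, $G-S$ has a component $D_0$ with $|B\setminus D_0|\le k$. Let $J$ be the union of the other components of $G-S$ that meet $T$. Then $N(J)=S$ by $T$-minimality, and $|\partial J|\le2k$. So the search with source $T\cap J$ lists a set $\widehat J\supseteq J$.

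The corresponding component $D$ has more than $2k$ vertices of $B$, so it is not contained in $\widehat J$. It is therefore disjoint from $N[\widehat J]$, which contains $S$. Thus $D$, and with it $B\cap D$, lies in one component of $G-S$.
\end{proof}

\begin{corollary}\label{cor:degree}
Let $G$ have two distinct vertices $a$ and $b$, nonnegative vertex weights, and degree bounds $\mathrm u\colon V\to\{0,\dots,d\}$. In $(d+2)^{O(k)}n^{O(1)}$ time one can find an $(a,b)$-separator $S$ of minimum weight subject to $|S|\le k$ and $\deg_{G[S]}(v)\le\mathrm u(v)$ for all $v\in S$, or report that there is none.
\end{corollary}

\begin{proof}
Represent a separator by a labeling $V\to\{0,1,2\}$ in which $a$ has label $1$, $b$ has label $2$, no edge joins labels $1$ and $2$, and $S$ is the set of vertices with label $0$. The constraints pass to subsets of $S$, so some optimal $S$ is $\{a,b\}$-minimal. It has a labeling that is constant on each component of $G-S$.

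Apply Theorem~\ref{th:traces}. On a bag $B$, allow the labelings that, for some listed $W$, are constant and nonzero on $B\setminus W$. There are $2^{O(k)}$ of them, each with at most $6k$ zeros, and they include the restriction of the optimal labeling.

Root the tree, and assign every vertex and every edge to the highest bag that contains it. A state at a node consists of the labels of its adhesion set to the parent, the number of zero-labeled vertices assigned in its subtree, and a counter for each zero-labeled vertex $v$ of the adhesion set. The counter records how many edges assigned in the subtree join $v$ to another zero-labeled vertex. For each state, we store the least weight of a consistent partial labeling that is allowed on every bag of the subtree and violates no constraint.

To fill the table of a node, try each allowed labeling of its bag and keep a counter for each of its zeros. Add the vertices and edges assigned to the node, and then merge the children one at a time. Discard any state in which a counter exceeds its degree bound or the number of zeros exceeds $k$. Each merge involves $(d+2)^{O(k)}$ states.
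\end{proof}

For $d=0$, this is the weighted stable cutset problem. On line graphs that case describes matching cuts, for which a single-exponential algorithm was given in~\cite{Kumabe}.

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that the unbreakable decomposition of Cygan et al.\ can be computed in single-exponential time, with no loss in adhesion or unbreakability. The construction thus no longer contributes a factor $2^{O(k\log k)}$ to the algorithms that use it, for vertex cuts as well as for edge cuts. The dynamic program run on the decomposition may still need that much time, for example when its states are arbitrary partitions of an adhesion set.

We did not optimize the constants. The base of the exponential is large, and so is the degree of the polynomial, because $\ell$ contains the term $\log_2 n$. It remains open whether a single-exponential dependence on $k$ can be combined with a near-linear dependence on the size of the graph. The $k$-lean decompositions computed in~\cite{Korhonen} also satisfy a linkage condition between different bags, which our algorithm does not provide. We do not know whether they can be computed in $2^{O(k)}n^{O(1)}$ time.

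\end{document}
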